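\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\adom}{\mathrm{adom}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\csp}{\mathrm{CSP}}
\newcommand{\peak}{\mathrm{top}}
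\newcommand{\eqv}{\leftrightarrow}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}~ }

\title{What can counting add to a right query algorithm?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A right query algorithm decides a property of an instance from the numbers of
homomorphisms from that instance into finitely many fixed targets. Ten Cate,
Dalmau, Kolaitis, and Wu proved that, when the homomorphisms go in the opposite
direction, counting is no more useful than testing existence for properties
closed under homomorphic equivalence. They asked for an analogue on the right.
We prove one for all such properties and all targets, provided that the
algorithm evaluates the counts \emph{locally}. This allows polynomial equations
and inequalities, congruences, arbitrary functions of $p$-adic valuations, and
arbitrary computations on approximate counts. Every such property that is
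decided in this way is a Boolean combination of finite-domain constraint
satisfaction problems. We also settle the question, with no restriction on the
algorithm, over every commutative ring: counting helps if and only if the ring
is not locally finite. In particular, a single count over $\Z$ decides whether a
digraph is acyclic. Counting helps over the non-negative reals as well, but not
over the tropical semiring. The case of non-local algorithms over $\N$ is left
open.
\end{abstract}

\section{Introduction}

Suppose that we regard an unknown database instance $A$ as a system of
constraints, and that we may probe it with a few targets chosen in advance. For
a target $F$, we can ask whether $A$ has a solution in $F$, that is, a
homomorphism $A\to F$. We can also ask how many solutions there are. The second
probe is more informative; it can reveal the size of $A$, for example. However,
many properties of interest, such as $3$-colorability, acyclicity, or the truth
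of a Datalog query, do not distinguish homomorphically equivalent instances.
Does counting allow us to recognize more properties of this kind?

Ten Cate, Dalmau, Kolaitis, and Wu~\cite{CDKW} made this question precise. A
\emph{right query algorithm over $\N$} consists of targets $F_1,\dots,F_k$ and a
set $X\subseteq\N^k$. It accepts $A$ if
$(\hom(A,F_1),\dots,\hom(A,F_k))\in X$. A right query algorithm over the Boolean
semiring $\B$ learns only which of these numbers are non-zero, so it decides a
Boolean combination of constraint satisfaction problems (CSPs) with finite
templates. \emph{Left} query algorithms use the numbers $\hom(F_i,A)$ instead.
The main theorem of~\cite{CDKW} says that counting does not help left query
algorithms on classes closed under homomorphic equivalence. That paper asks
whether a suitable analogue holds on the right, and it proposes the study of
other semirings, the tropical one in particular.

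The proof on the left does not dualize. It uses direct sums and direct products
of inputs to add and multiply counts. On the right, direct sums multiply counts
and there is no corresponding way to add them. In fact, the analogue is
\emph{false} once subtraction is available. We give a target with three
elements, of weights $1$, $1$, and $-1$, whose weighted count equals $1$ exactly
on the acyclic digraphs. More generally, we show that counting over a commutative
ring helps if and only if the ring has an infinite finitely generated subring
(Theorem~\ref{thm:rings}). The analogue also fails over the positive semirings
$\N[x]$ and $\R_{\geq0}$, while it holds over the tropical semiring.

Our main result (Theorem~\ref{thm:main}) concerns ordinary counts over $\N$. We
call an algorithm \emph{local} if its answer is determined by the values of
finitely many polynomials in the counts, each known up to a small relative error
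in $\R$ and in finitely many $p$-adic fields. We prove that a class closed under
homomorphic equivalence has a local right query algorithm over $\N$ if and only
if it has a right query algorithm over $\B$. Nothing is assumed about the class
or the targets. The theorem covers every set $X$ built from polynomial
inequalities and congruences, every algorithm that works from approximate
counts, and every $X$ whatsoever when the targets are systems of linear equations
over finite abelian groups. It does not cover arbitrary $X$ for arbitrary
targets. That case of the question in~\cite{CDKW} remains open
(Question~\ref{q:open}).

The proof shows that every large instance has two elements that can be identified
without the algorithm noticing. Take copies of the instance and use them as the
edges of a digraph. Ramsey's theorem lets us arrange that all these edges
contribute to the counts in the same way, up to a small error. If the digraph is
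acyclic, the result is equivalent to the original instance. If it has a loop, the
result is equivalent to the instance with two elements identified. It remains to
insert loops into a transitive tournament in a pattern that is almost invisible
to the counts.

\head{Related work}
Query algorithms for graphs were studied by Chen, Flum, Liu, and Xun~\cite{CFLX},
who showed that right queries to simple graphs cannot decide triangle-freeness.
The closest earlier work is~\cite{CDKW}. From it we take the framework, the idea
of padding an instance within its equivalence class, and the use of Vandermonde
matrices. Adaptivity changes the picture, since two adaptive right queries decide
every class~\cite{Wu,CKK}. Right counts into infinite families of targets are
considered in~\cite{AKW,DMRSSZ}. We know of no earlier result on non-adaptive
right query algorithms over $\N$ that applies to all classes closed under
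homomorphic equivalence.

Several of our tools are classical. Gadgets and their signatures come from the
theory of partition functions~\cite{FLS}, and gluing many copies of a gadget is a
standard device there~\cite{DG}. Lemma~\ref{lem:lovasz} is a form of Lov\'asz's
cancellation argument~\cite{Lov67,Lov71}, which B\"oker~\cite{Boker} applied to
counts from acyclic digraphs. Our test for acyclicity uses inclusion--exclusion
over sources, as in Robinson's enumeration of acyclic digraphs~\cite{Rob}. The
effect of weights that sum to zero is discussed by Cai and Govorov~\cite{CG}.

\section{Basic Notions}\label{sec:basic}

\head{Instances and homomorphisms}
We fix a finite relational schema and follow the conventions of~\cite{CDKW}. An
\emph{instance} $A$ is a finite, possibly empty, set of facts. The elements that
occur in these facts form $\adom(A)$, and $|A|$ is their number. We write
$A\to B$ if there is a homomorphism from $A$ to $B$, and $A\eqv B$ if there are
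homomorphisms in both directions. The direct sum is $A\oplus B$, the direct sum
of $e$ copies of $A$ is $eA$, and the direct product is $A\otimes B$. We put
$\csp(F)=\{A: A\to F\}$. For distinct $a,b\in\adom(A)$, the instance $A/ab$ is
obtained by replacing $b$ with $a$ in every fact.

A \emph{digraph} is an instance over one binary relation, so it has no isolated
vertices. It is \emph{acyclic} if it has no directed cycle, where a loop counts
as a cycle. The transitive tournament $T_n$ has the edges $(i,j)$ with
$1\le i<j\le n$.

\head{Weighted targets and right query algorithms}
Let $K$ be a commutative semiring. A \emph{target over $K$} is an instance $F$
with weights $w:\adom(F)\to K$. We put
\[
\hom_K(A,F)=\sum_{h:A\to F}\ \prod_{a\in\adom(A)}w(h(a)).
\]
A \emph{right query algorithm over $K$} for a class $\cC$ is a pair $(\cF,X)$,
where $\cF=(F_1,\dots,F_k)$ is a list of targets over $K$ and $X\subseteq K^k$,
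such that $A\in\cC$ if and only if the \emph{profile}
$\hom_K(A,\cF)=(\hom_K(A,F_i))_{i\le k}$ belongs to $X$.

Over $\N$ and $\B$ the weights add nothing, because an element of weight $m$ can
be replaced by $m$ copies. There we take all weights to be $1$, which gives the
definitions of~\cite{CDKW}, and we write $\hom$ for $\hom_\N$. We often use that
\[
\hom_K(A\oplus B,F)=\hom_K(A,F)\hom_K(B,F),\qquad
\hom(A,F\otimes F')=\hom(A,F)\hom(A,F').
\]

\head{Gadgets and signatures}
Let $\bar a$ be a tuple of $t\ge0$ distinct elements of an instance $G$, called
\emph{terminals}. The \emph{signature} $\sig_F(G,\bar a):\adom(F)^t\to K$ is
\[
\sig_F(G,\bar a)(\varphi)=\sum_{h:G\to F,\ h(\bar a)=\varphi}\ \
\prod_{u\in\adom(G),\ u\notin\bar a}w(h(u)).
\]
To \emph{glue} $G'$ to $G$ along common terminals $\bar a$, rename the other
elements of $G'$ to fresh ones and take the union. This multiplies the signatures
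on $\bar a$ pointwise. A \emph{gadget for $A$} is an instance $G\supseteq A$ with
a homomorphism to $A$ that is the identity on $\adom(A)$. Gluing two gadgets for
$A$ along elements of $A$ gives a gadget for $A$.

\begin{lemma}\label{lem:replace}
Let $a_1,\dots,a_n$ be distinct elements of $A$, and let $G_{ij}$ be a gadget for
$A$ for all $i<j$. Let $D$ be a non-empty digraph with a homomorphism
$h:D\to T_n$, and let $L$ be a digraph with a loop. There are instances
$D[G]\eqv A$ and $L[G]\eqv A/a_1a_2$ such that, for every target $F$ and with
$x_{ij}=\sig_F(G_{ij},(a_i,a_j))$,
\begin{align*}
\hom_K(D[G],F)&=\sum_{\varphi:\adom(D)\to\adom(F)}\ \prod_{u}w(\varphi(u))
 \prod_{(u,u')\in D}x_{h(u)h(u')}(\varphi(u),\varphi(u')),\\
\hom_K(L[G],F)&=\sum_{\varphi:\adom(L)\to\adom(F)}\ \prod_{u}w(\varphi(u))
 \prod_{(u,u')\in L}x_{12}(\varphi(u),\varphi(u')).
\end{align*}
\end{lemma}
\begin{proof}
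Replace each edge $(u,u')$ of $D$ by a fresh copy of $G_{h(u)h(u')}$ whose two
terminals are renamed $u$ and $u'$. Do the same for $L$, using $G_{12}$ for every
edge. The formulas follow by fixing the images of the vertices first.

The instance $D[G]$ contains a copy of $A$. It maps to $A$ by sending $u$ to
$a_{h(u)}$ and retracting each gadget. The gadget placed on a loop of $L$ contains
a copy of $A/a_1a_2$. Finally, $L[G]$ maps to $A/a_1a_2$ by sending every vertex
of $L$ to $a_1$ and retracting each gadget.
\end{proof}

\head{Absolute values}
For a prime $p$, let $|\cdot|_p$ be the $p$-adic absolute value on $\Q_p$. Let
$|\cdot|_\infty$ be the usual absolute value on $\Q_\infty=\R$. We need the
following standard limits as $j\to\infty$: if $|u|_v<1$, then $u^{j!}\to0$ in
$\Q_v$, and if $|u|_p=1$, then $u^{j!}\to1$ in $\Q_p$.

\section{Local Right Query Algorithms}\label{sec:local}

\begin{definition}\label{def:local}
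Let $(\cF,X)$ be a right query algorithm over $\N$ with $k$ targets. For
$P\in\Z[x_1,\dots,x_k]$, write $P(A)$ for the value of $P$ at $\hom(A,\cF)$. The
algorithm is \emph{local} if there are a finite set $\cP$ of such polynomials, a
finite set $S$ of primes, and an $\varepsilon>0$ such that it gives the same
answer on any two instances $A,A'$ with
\[
|P(A)-P(A')|_v\le\varepsilon\,|P(A)|_v
\qquad\text{for all }P\in\cP\text{ and }v\in S\cup\{\infty\}.
\]
\end{definition}

\begin{example}\label{ex:arith}
For $\varepsilon=1/2$, the displayed condition forces $P(A)$ and $P(A')$ to have
the same sign and the same $p$-adic valuation for all $p\in S$. So the algorithm
is local whenever $X$ is a Boolean combination of conditions $P>0$, $P=0$, and
$P\equiv0\pmod m$. By quantifier elimination, this includes all sets definable in
Presburger arithmetic and all sets definable without parameters in the real
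field. Taking $\varepsilon$ smaller, $X$ may depend in an arbitrary, even
uncomputable, way on the valuations of the numbers $P(A)$ and on a fixed number of
their base-$p$ digits, starting at the lowest non-zero one.
\end{example}

\begin{example}\label{ex:approx}
Suppose that membership in $\cC$ can be determined from any tuple that
approximates the profile to within relative error $\varepsilon$. Then $\cC$ has a
local algorithm, with $S=\emptyset$ and $\cP=\{x_1,\dots,x_k\}$.
\end{example}

\begin{example}\label{ex:coset}
Suppose that the elements of each target lie in a finite group, and that its
relations are cosets of subgroups of powers of that group. Systems of linear
equations have this form. The homomorphisms from $A$ then form a coset or the
empty set. So all non-zero counts are products of primes from one finite set $S$,
and they are determined by their valuations at these primes. For such targets,
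\emph{every} set $X$ gives a local algorithm.
\end{example}

All our positive results go through the following criterion.

\begin{proposition}\label{prop:criterion}
Let $\cC$ be closed under homomorphic equivalence, and let $N\ge1$. Assume that
every instance $A$ with $|A|>N$ has distinct elements $a,b$ such that
\begin{equation}\label{eq:merge}
A\oplus B\in\cC\iff(A/ab)\oplus B\in\cC\qquad\text{for all instances }B.
\end{equation}
Then $\cC$ has a right query algorithm over $\B$ whose targets are the instances
with at most $N$ elements, taken up to isomorphism.
\end{proposition}
\begin{proof}
Let $A$ and $A'$ map to the same instances with at most $N$ elements. Applying the
assumption repeatedly, we find $A^*$ with $A\to A^*$ and $|A^*|\le N$ such that
$A\oplus B\in\cC\Leftrightarrow A^*\oplus B\in\cC$ for all $B$. Then $A'\to A^*$,
so $A^*\oplus A'\eqv A^*$. Hence
\[
A\in\cC\iff A^*\in\cC\iff A^*\oplus A'\in\cC\iff A\oplus A'\in\cC.
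\]
By symmetry, the last condition is also equivalent to $A'\in\cC$.
\end{proof}

\section{Right Query Algorithms over Rings: When Does Counting Help?}\label{sec:rings}

A ring is \emph{locally finite} if all its finitely generated subrings are finite.

\begin{theorem}\label{thm:rings}
For a commutative ring $K$, the following are equivalent.
\begin{enumerate}
\item Over every schema, each class that is closed under homomorphic equivalence
and has a right query algorithm over $K$ also has one over $\B$.
\item $K$ is locally finite.
\end{enumerate}
\end{theorem}

The class of acyclic digraphs is closed under homomorphic equivalence. It has no
right query algorithm over $\B$: a digraph with fewer than $n$ vertices receives a
homomorphism from $T_n$ exactly when it has a loop, so such targets do not separate
$T_n$ from a single loop. The next proposition therefore gives
$(1)\Rightarrow(2)$.

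\begin{proposition}\label{prop:acyclic}
Let $K$ be a commutative ring that is not locally finite, or one of the semirings
$\N[x]$ and $\R_{\ge0}$. Then acyclicity is decided by a right query algorithm
over $K$ with a single target of three elements.
\end{proposition}
\begin{proof}
Let $F$ have the vertices $0,1,2$ and all edges except $(1,2)$ and $(2,2)$. First
let $K$ be a ring, and give these vertices the weights $1,t,-t$. For
$Y\subseteq\adom(A)$, let $s(Y)$ be the set of vertices of $Y$ with no in-neighbor
in $Y$. A homomorphism $h:A\to F$ is the same thing as a set $Y=h^{-1}(\{1,2\})$
together with a subset $Y'=h^{-1}(2)$ of $s(Y)$. Thus
\begin{equation}\label{eq:sources}
\hom_K(A,F)=\sum_{Y}t^{|Y|}\sum_{Y'\subseteq s(Y)}(-1)^{|Y'|}
=\sum_{Y:\ s(Y)=\emptyset}t^{|Y|}.
\end{equation}
A non-empty $Y$ with $s(Y)=\emptyset$ exists exactly when $A$ has a cycle, and
such sets are closed under union. So the count is $1$ if $A$ is acyclic. Otherwise
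it is $1+f(t)$, where $f$ is monic, has positive degree, and has coefficients in
$\N$.

If $K$ has characteristic $0$, take $t=1$. If $K$ has positive characteristic, then
some $t\in K$ is a root of no monic integer polynomial, for otherwise every
finitely generated subring would be finite. In both cases $f(t)\neq0$, and
$X=\{1\}$ works.

Over $\N[x]$, use the weights $1,1,x$ and accept a polynomial if its value at $-1$
is $1$. Over $\R_{\ge0}$, replace $x$ by $\pi$; the count determines the polynomial
because $\pi$ is transcendental.
\end{proof}

For the converse, we construct two digraphs that will also be used in
Section~\ref{sec:nat}. Fix $q,\omega\ge1$ and put $\ell=\omega(2\omega+1)$. The
digraph $D(q,\omega)$ has the vertices $s_1,\dots,s_q$, $m_1,\dots,m_\ell$, and
$t_1,\dots,t_q$. Its edges are all pairs $(s_i,m_j)$, $(m_j,t_i)$, and
$(s_i,t_{i'})$, and all pairs $(m_j,m_{j'})$ with $j<j'$. It maps to $T_{\ell+2}$.
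The digraph $L(q,\omega)$ has, in addition, a loop at each $m_j$ with
$j\equiv\omega+1\pmod{2\omega+1}$. In both digraphs, the terminals are the $s_i$
and the $t_i$.

Let $R$ be a weighted digraph with at most $q$ vertices. For a non-empty set $Y$
of its vertices, let $Y^+$ be the set of common out-neighbors of $Y$. Let $\cU$
consist of the non-empty sets of the form $Y^+$, listed by non-increasing size.
For $U,U'\in\cU$, define
\[
M(U,U')=\sum\bigl\{w(y):\ y\in U,\ U\cap\{y\}^+=U'\bigr\}.
\]
Define $M^\circ(U,U')$ in the same way, summing only over those $y$ that have a
loop. Both matrices are upper triangular. They have the same diagonal, because
$y\in U\subseteq\{y\}^+$ implies that $y$ has a loop.

Suppose that the $s_i$ are mapped onto a set $Y$ and the $t_i$ onto a set $Y'$. Map
$m_1,m_2,\dots$ in turn, keeping track of the common out-neighbors of the values
used so far. This shows that the signature of $D(q,\omega)$ has the value
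\begin{equation}\label{eq:transfer}
\sum_{U'\in\cU,\ U'\supseteq Y'}M^\ell(Y^+,U'),
\end{equation}
read as $0$ if $Y^+=\emptyset$. The signature of $L(q,\omega)$ is given by the same
formula with $(M^\omega M^\circ M^\omega)^\omega$ in place of $M^\ell$.

\begin{lemma}\label{lem:triangular}
For every finite commutative ring $\Lambda$ and every $d$, there is an $\omega_0$
with the following property. If $\omega$ is a positive multiple of $\omega_0$, and
$M,M^\circ$ are upper triangular matrices over $\Lambda$ of dimension at most $d$
with the same diagonal, then
$(M^\omega M^\circ M^\omega)^\omega=M^{\omega(2\omega+1)}$.
\end{lemma}
\begin{proof}
There are finitely many matrices of dimension at most $d$, so we can choose
$\omega_0$ such that all their $\omega_0$-th powers are idempotent. Put
$E=M^\omega=M^{\omega(2\omega+1)}$ and $E'=(EM^\circ E)^\omega$. Both matrices are
idempotent, and $EE'=E'E=E'$. Hence $E-E'$ is idempotent. Moreover, $E'$ has the
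same diagonal as $M^{\omega(2\omega+1)}=E$. So $E-E'$ is also nilpotent, and it is
therefore zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rings}, $(2)\Rightarrow(1)$]
Let $(\cF,X)$ decide $\cC$. Let $q\ge1$ bound the sizes of the targets, and let
$\Lambda$ be the finite ring generated by their weights. Choose $\omega$ by
Lemma~\ref{lem:triangular} for $d=2^q$, in such a way that $\lambda^\omega$ is
also idempotent for every $\lambda\in\Lambda$. Put $D=D(q,\omega)$,
$L=L(q,\omega)$, and $n=\ell+2$. By~\eqref{eq:transfer}, we have
$\hom_\Lambda(D,R)=\hom_\Lambda(L,R)$ for every weighted digraph $R$ with at most
$q$ vertices.

Order the elements of an instance $A$ linearly. For $a<b$, let $G_{ab}$ consist of
$\omega$ copies of $A$ glued along $(a,b)$. Its signatures on $(a,b)$ take
idempotent values. Color the pair $(a,b)$ by the list of these signatures, one for
each $F\in\cF$. The number of colors does not depend on $A$. So if $|A|$ exceeds a
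suitable $N$, Ramsey's theorem gives $a_1<\dots<a_n$ such that all pairs
$(a_i,a_j)$ with $i<j$ have the same color $(x_F)_{F\in\cF}$.

Form $D[G]\eqv A$ and $L[G]\eqv A/a_1a_2$ as in Lemma~\ref{lem:replace}. Let $e$ be
a minimal non-zero idempotent of $\Lambda$. Each value $e\,x_F(y,y')$ is $0$ or
$e$. Let $R$ consist of the pairs $(y,y')$ for which it is $e$, with the weights of
$F$. Then
\[
e\hom_\Lambda(D[G],F)=e\hom_\Lambda(D,R)=e\hom_\Lambda(L,R)=e\hom_\Lambda(L[G],F).
\]
These idempotents $e$ sum to $1$, so $D[G]$ and $L[G]$ have the same profile. The
same then holds for $D[G]\oplus B$ and $L[G]\oplus B$, for every $B$. This
proves~\eqref{eq:merge}, and Proposition~\ref{prop:criterion} applies.
\end{proof}

The tropical semiring $(\R\cup\{\infty\},\min,+)$ is much easier to handle.

\begin{proposition}\label{prop:tropical}
A class that is closed under homomorphic equivalence and has a right query
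algorithm over the tropical semiring also has one over $\B$.
\end{proposition}
\begin{proof}
For each target $F$ on which the count of $A$ is finite, fix a homomorphism
$A\to F$ of minimum weight. If $|A|$ is larger than a bound that depends only on
the targets, then all these homomorphisms agree on some two distinct elements
$a,b$. The instance $A'=A\cup(A/ab)$ is homomorphically equivalent to $A/ab$ and
has the same elements as $A$. Every homomorphism from $A'$ is one from $A$, and the
chosen homomorphisms from $A$ are homomorphisms from $A'$. So $A$ and $A'$ have the
same profile, which gives~\eqref{eq:merge}.
\end{proof}

\section{Right Query Algorithms over $\N$: When Does Counting Not Help?}\label{sec:nat}

\begin{theorem}\label{thm:main}
For a class $\cC$ that is closed under homomorphic equivalence, the following are
equivalent.
\begin{enumerate}
\item $\cC$ has a local right query algorithm over $\N$.
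\item $\cC$ has a right query algorithm over $\B$.
\item $\cC$ is a Boolean combination of classes $\csp(F)$ with $F$ finite.
\end{enumerate}
\end{theorem}

The equivalence of (2) and (3) is immediate from the definitions, and
$(2)\Rightarrow(1)$ holds because tests for zero are local. For
$(1)\Rightarrow(2)$ we need three lemmas. In this section, all weights are $1$.

\begin{remark}
Counts over $\N$ do carry information that no finite list of CSPs provides. Take
$t=1$ in~\eqref{eq:sources} and reduce modulo $2$. It follows that every acyclic
digraph has an odd number of homomorphisms to the unweighted digraph $F$, whereas a
single loop has two. So we cannot simply identify two elements and hope that
congruences are preserved. We must also replace the quotient by a suitable
equivalent instance.
\end{remark}

The first lemma is a $p$-adic version of the construction in
Section~\ref{sec:rings}. It needs additional care because the counts may be highly
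divisible by $p$, and we have to control their relative error.

\begin{lemma}\label{lem:loops}
For every $q\ge1$ and every finite set $S$ of primes, there are an
$n>\max(q,2)$, non-empty digraphs $D_j\to T_n$, and digraphs $L_j$ with a loop, for
$j\ge1$, such that the following holds for every digraph $R$ with at most $q$
vertices.
\begin{enumerate}
\item If $R$ has a loop, then $\hom(L_j,R)/\hom(D_j,R)\to1$ in $\Q_p$ for all
$p\in S$.
\item If every vertex of $R$ has a loop, then $\hom(L_j,R)=\hom(D_j,R)$ for all
$j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $J$ with $2^J>q^{2^q}$. Choose $\omega$ so that Lemma~\ref{lem:triangular}
holds with $d=2^q$ for all rings $\Z/p^J\Z$ with $p\in S$. Let $D_j$ consist of
$j!$ copies of $D(q,\omega)$ glued along their terminals, and obtain $L_j$ from
$L(q,\omega)$ in the same way. Put $n=\ell+q+2$. Statement~(2) is clear, since
$L_j$ is $D_j$ with some loops added.

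For~(1), fix $p\in S$ and $R$. If $y$ has a loop and $U=\{y\}^+$, then
$M(U,U)\ge1$. So we can choose a non-zero diagonal entry $\lambda$ of $M$ with
$|\lambda|_p$ as large as possible. Since $\lambda\le q$, we have
$|\lambda|_p\ge1/q$.

Number the rows and columns consecutively. Multiplying the $(i,i')$ entry of a
matrix by $\lambda^{i'-i}$ is conjugation by a diagonal matrix. It turns
$M/\lambda$ and $M^\circ/\lambda$ into upper triangular matrices of $p$-adic
integers with the same diagonal. Apply Lemma~\ref{lem:triangular} to these matrices
modulo $p^J$. Both products in that lemma have $\ell$ factors. Undoing the
conjugation, we see that every entry $\delta$ of
$(M^\omega M^\circ M^\omega)^\omega-M^\ell$ satisfies
\[
|\delta|_p\le p^{-J}\,|\lambda|_p^{-2^q}\,|\lambda|_p^{\ell}<|\lambda|_p^{\ell}.
\]

Let $x$ and $x'$ be the signatures of $D(q,\omega)$ and $L(q,\omega)$ for the
target $R$. By~\eqref{eq:transfer}, every value of $x-x'$ has absolute value less
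than $|\lambda|_p^\ell$. On the other hand, $x$ takes the value $\lambda^\ell$. To
see this, take $U=Y^+$ with $M(U,U)=\lambda$, map the $s_i$ onto $Y$, and map the
$t_i$ onto $U$.

Let $c$ be a value of $x$ with $|c|_p$ maximal, and let $\Phi$ be the set of
arguments at which this maximum is attained. By the two preceding observations,
$x/c$ and $x'/c$ are both units on $\Phi$, and both have absolute value less than
$1$ elsewhere. Now $\hom(D_j,R)=\sum_\varphi x(\varphi)^{j!}$ and
$\hom(L_j,R)=\sum_\varphi x'(\varphi)^{j!}$. After division by $c^{j!}$, both sums
converge to $|\Phi|\neq0$.
\end{proof}

The next lemma is the core of the proof. Note that its bound $N$ does not depend on
the precision that is eventually required.

\begin{lemma}\label{lem:merge}
For every finite list $\cF$ of instances, finite set $S$ of primes, and $c\ge1$,
there is an $N$ with the following property. If $|A|>N$ and $\adom(A)$ is colored
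with $c$ colors, then there are distinct elements $a,b$ of the same color, and
instances $A_j\eqv A$ and $A'_j\eqv A/ab$ for $j\ge1$, such that
\[
\frac{\hom(A'_j,F)}{\hom(A_j,F)}\longrightarrow1\quad\text{in }\Q_v
\]
for all $v\in S\cup\{\infty\}$ and all $F\in\cF$ with $A\to F$.
\end{lemma}
\begin{proof}
Let $q\ge1$ bound the sizes of the instances in $\cF$, and take $n$, $D_j$, $L_j$
from Lemma~\ref{lem:loops}. Choose $r$ such that every coloring of the pairs from an
$r$-element set with $2^{q^2|\cF|(|S|+1)}$ colors has a homogeneous subset of size
$n$. Put $N=cr$. Given $A$, fix a tuple $\bar a$ of $r$ distinct elements of the
same color. Delete from $\cF$ the instances to which $A$ does not map. Below, $F$
ranges over $\cF$ and $v$ over $S\cup\{\infty\}$.

\emph{Step 1: limits of signatures.}
The coordinatewise quotients $\hom(C,\cF)/\hom(C',\cF)$ with $C\eqv C'\eqv A$ form
a multiplicative group $\Gamma$. For a subtuple $\bar b$ of $\bar a$, consider
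families $x=(x_{F,v})$ of functions $x_{F,v}:\adom(F)^{|\bar b|}\to\Q_v$, with the
product topology. Let $\cL(\bar b)$ be the closure of the set of families
\[
x_{F,v}=\gamma_F\cdot\sig_F(G,\bar b),\qquad
\text{where $\gamma\in\Gamma$ and $G$ is a gadget for $A$.}
\]
The same $\gamma$ and $G$ are used for all $F$ and $v$. The components with
$v=\infty$ are non-negative. The following properties hold for these generating
families, and hence for their limits. Here $\bar b'$ is a subtuple of $\bar b$.
\begin{itemize}
\item[(a)] If $x\in\cL(\bar b)$ and $y\in\cL(\bar b')$, then $xy\in\cL(\bar b)$.
This corresponds to gluing along $\bar b'$.
\item[(b)] If $x\in\cL(\bar b)$, then summing over the arguments outside $\bar b'$
gives a member of $\cL(\bar b')$.
\item[(c)] For the empty tuple, $\cL(\emptyset)$ is the closure of $\Gamma$. So it
contains the inverse of each member whose components are all non-zero.
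\end{itemize}

\emph{Step 2: extracting the largest values.}
Let $x\in\cL(\bar b)$, and assume that no $x_{F,v}$ is identically zero. Let
$\peak(x)$ be the family of indicator functions of the sets on which
$|x_{F,v}|_v$ is maximal. We claim that $\peak(x)\in\cL(\bar b)$.

Let $u_{F,v}$ be a value of $x_{F,v}$ of maximal absolute value, and let $m$ run
through the factorials. Then $(x/u)^m\to\peak(x)$. Put
$z_m=\sum_\varphi x(\varphi)^m$, which lies in $\cL(\emptyset)$ by (a) and (b). In
each component, $z_m/u^m$ and $z_{2m}/u^{2m}$ tend to the same positive integer.
So for large $m$, the family $x^mz_m/z_{2m}$ is defined and lies in $\cL(\bar b)$,
and these families converge to $\peak(x)$.

\emph{Step 3: a minimal family of relations.}
Call a family $\Sigma=(\Sigma_{F,v})$ of non-empty sets
$\Sigma_{F,v}\subseteq\adom(F)^r$ \emph{realized} if its family $1_\Sigma$ of
indicator functions lies in $\cL(\bar a)$. Step~2, applied to the signatures of $A$
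itself, shows that realized families exist. Choose one that minimizes
$\sum_{F,v}|\Sigma_{F,v}|$.

Let $\bar b$ be a subtuple of $\bar a$, and obtain $y\in\cL(\bar b)$ from
$1_\Sigma$ by~(b). The function $y_{F,v}$ gives the sizes of the fibers of the
projection of $\Sigma_{F,v}$ to $\bar b$. So it is a positive integer on this
projection and zero elsewhere. By Step~2 and (a), the product $1_\Sigma\peak(y)$ is
the indicator of a realized family contained in $\Sigma$. By minimality, that
family is $\Sigma$. Thus $\peak(y)$ is the indicator of the entire projection, and
we obtain:
\begin{itemize}
\item[(d)] the indicator of the projection of $\Sigma$ to $\bar b$ lies in
$\cL(\bar b)$;
\item[(e)] the non-empty fibers of the projection of $\Sigma_{F,\infty}$ to
$\bar b$ all have the same size.
\end{itemize}

\emph{Step 4: a homogeneous tuple.}
Color each pair of entries of $\bar a$ by the projection of $\Sigma$ to that pair.
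By the choice of $r$, there is a subtuple $(a_1,\dots,a_n)$ such that the
projection of $\Sigma_{F,v}$ to $(a_i,a_{i'})$ is the same digraph $R_{F,v}$ for all
$i<i'$. A member of $\Sigma_{F,v}$ takes equal values at two of these $n>q$
positions. Hence $R_{F,v}$ has a loop.

We claim that \emph{every} vertex of $R_{F,\infty}$ has a loop. For $i<n$, the
projection of $\Sigma_{F,\infty}$ to $a_i$ is the set of tails of edges of
$R_{F,\infty}$. For $i>1$, it is the set of heads. As $n\ge3$, all $n$ projections
equal the vertex set of $R_{F,\infty}$. Let $y$ be a vertex, and pick
$\varphi\in\Sigma_{F,\infty}$ uniformly at random. By~(e), each of the $n$ events
$\varphi(a_i)=y$ has probability at least $1/q$. Since $n>q$, two of them
intersect, and so $y$ has a loop.

\emph{Step 5: assembling the instances.}
By Step~4 and Lemma~\ref{lem:loops}, the quotients
$\hom(L_j,R_{F,v})/\hom(D_j,R_{F,v})$ tend to $1$ in $\Q_v$ for all $F$ and $v$.
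Their numerators and denominators are positive integers.

Fix $j$. By~(d), for all $i<i'$ we can choose a gadget $G_{ii'}$ whose signatures
on $(a_i,a_{i'})$, multiplied by a member of $\Gamma$, approximate the indicators
of the digraphs $R_{F,v}$ as closely as we wish. The two formulas in
Lemma~\ref{lem:replace} are polynomials in these signatures, and each term has one
factor per edge. So there are $\gamma,\gamma'\in\Gamma$ such that, in $\Q_v$ and
simultaneously for all $F$ and $v$,
\begin{align*}
\gamma_F\hom(D_j[G],F)&\text{ is as close as we wish to }\hom(D_j,R_{F,v}),\\
\gamma'_F\hom(L_j[G],F)&\text{ is as close as we wish to }\hom(L_j,R_{F,v}).
\end{align*}
Write $\gamma'/\gamma=\hom(C',\cF)/\hom(C,\cF)$ with $C\eqv C'\eqv A$, and put
\[
A_j=D_j[G]\oplus C\eqv A,\qquad A'_j=L_j[G]\oplus C'\eqv A/a_1a_2 .
\]
With good enough approximations, $\hom(A'_j,F)/\hom(A_j,F)$ is within $1/j$ of
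$\hom(L_j,R_{F,v})/\hom(D_j,R_{F,v})$ in $\Q_v$, for all $F$ and $v$. This proves
the lemma with $a=a_1$ and $b=a_2$.
\end{proof}

Approximations alone cannot preserve an equation between counts. Equations are
handled by the colors in Lemma~\ref{lem:merge}. We say that $F$ and $F'$
\emph{agree below} $A$ if $\hom(C,F)=\hom(C,F')$ for all $C\to A$.

\begin{lemma}\label{lem:lovasz}
For all instances $F,F'$, there is a number $c$ with the following property. If $F$
and $F'$ agree below $A$, then $\adom(A)$ can be colored with $c$ colors so that $F$
and $F'$ agree below $A/ab$ whenever $a\neq b$ have the same color.
\end{lemma}
\begin{proof}
An \emph{instance over $A$} is an instance $C$ with a homomorphism $h:C\to A$, and
homomorphisms over $A$ must commute with these maps. The products $A\otimes F$ and
$A\otimes F'$ are instances over $A$ by projection. The homomorphisms over $A$ from
$(C,h)$ to $A\otimes F$ correspond to the homomorphisms $C\to F$. So every $(C,h)$
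has equally many homomorphisms over $A$ to the two products.

Each such homomorphism factors uniquely as a quotient map, by a partition that
refines the kernel of $h$, followed by an injective homomorphism over $A$. By
induction on $|C|$, the numbers of injective homomorphisms over $A$ to the two
products are therefore equal as well. Hence each product maps injectively to the
other over $A$. Being finite, they are isomorphic over $A$.

Write the isomorphism as $(a,y)\mapsto(a,\beta_a(y))$, where $\beta_a$ is a partial
injection from $\adom(F)$ to $\adom(F')$, and color $a$ by $\beta_a$. For every fact
$R(a_1,\dots,a_t)$ of $A$, the map $(\beta_{a_1},\dots,\beta_{a_t})$ is a bijection
from $R^F$ onto $R^{F'}$. If $\beta_a=\beta_b$, the same is true for every fact of
$A/ab$. Given $h:C\to A/ab$, sending $g$ to the map $u\mapsto\beta_{h(u)}(g(u))$ is
then a bijection from the homomorphisms $C\to F$ onto the homomorphisms $C\to F'$.
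\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
Let $(\cF,X)$ be a local algorithm for $\cC$, with $\cP$, $S$, and $\varepsilon$ as
in Definition~\ref{def:local}. Let $\cM$ be the set of monomials that occur in
$\cP$. For $\mu\in\cM$, we have $\mu(C)=\hom(C,F_\mu)$, where $F_\mu$ is the
corresponding direct product of targets. For $\mu=1$, it is the one-element instance
that contains all facts. Let $c$ be the product of the numbers given by
Lemma~\ref{lem:lovasz} for all pairs $F_\mu,F_{\mu'}$, and let $N$ be given by
Lemma~\ref{lem:merge}. We verify the assumption of
Proposition~\ref{prop:criterion}.

Let $|A|>N$. Combine the colorings of Lemma~\ref{lem:lovasz} for all pairs
$F_\mu,F_{\mu'}$ that agree below $A$. Take $a,b,A_j,A'_j$ from
Lemma~\ref{lem:merge}. Fix an instance $B$, and put $E=A\oplus B$ and
$E'=(A/ab)\oplus B$, so that $E\to E'$. We must show that $E\in\cC$ if and only if
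$E'\in\cC$.

\emph{Simplifying the polynomials.}
If $E\not\to F_i$, then the variable $x_i$ vanishes on all instances equivalent to
$E$ or $E'$. Discard the monomials that contain such a variable. Call two of the
remaining monomials $\mu,\mu'$ \emph{similar} if $F_\mu$ and $F_{\mu'}$ agree below
$E$. In that case they agree below $A$ and below $B$, and hence also below $A/ab$.
An instance that maps to $E'$ is the direct sum of one that maps to $A/ab$ and one
that maps to $B$. So $F_\mu$ and $F_{\mu'}$ agree below $E'$ too. Consequently, on
all instances equivalent to $E$ or $E'$, each $P\in\cP$ coincides with a polynomial
\[
c_1\mu_1+\dots+c_d\mu_d
\]
whose monomials are pairwise not similar. If $d=0$, then $P$ vanishes on all these
instances, and we can ignore it.

\emph{Separating the monomials.}
For each two monomials that are not similar, choose an instance $C\to E$ on which
they differ. All remaining monomials are positive on $C$. Let $H$ be the direct sum
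of $E$ and some numbers of copies of the chosen instances. After taking logarithms,
each unwanted equality $\mu(H)=\mu'(H)$ is a non-trivial affine equation in these
numbers. We choose the numbers to violate all these equations. Then $H\eqv E$, and
for each $P$ the values $\eta_s=\mu_s(H)$ are distinct positive integers.

\emph{Avoiding cancellation.}
Put $t=1+|\cP|\,|\cM|\,(|S|+1)$. For $1\le e\le t$, consider
\[
E_{j,e}=A_j\oplus B\oplus eH\eqv E,\qquad E'_{j,e}=A'_j\oplus B\oplus eH\eqv E'.
\]
For a given $P$, put $z_{j,s}=c_s\mu_s(A_j\oplus B)$ and
$\rho_{j,s}=\mu_s(A'_j)/\mu_s(A_j)$. Then
\[
P(E_{j,e})=\sum_{s}z_{j,s}\,\eta_s^e,\qquad
P(E'_{j,e})=\sum_{s}z_{j,s}\,\rho_{j,s}\,\eta_s^e,
\]
and $\rho_{j,s}\to1$ in $\Q_v$ for all $v\in S\cup\{\infty\}$.

For any $d$ distinct exponents $e$, the matrix $(\eta_s^e)$ is a generalized
Vandermonde matrix with distinct positive nodes, so it is invertible. Only finitely
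many such matrices occur. Bounding their inverses gives a $\kappa>0$, independent of
$j$, such that for each $P$, $v$, and $j$, the inequality
\begin{equation}\label{eq:nocancel}
|P(E_{j,e})|_v\ge\kappa\max_s|z_{j,s}|_v
\end{equation}
fails for fewer than $d$ values of $e$. By the choice of $t$, for every $j$ there is
an $e=e(j)$ for which \eqref{eq:nocancel} holds for all $P$ and $v$. For a constant
$\kappa'$ independent of $j$, we also have
\[
|P(E_{j,e})-P(E'_{j,e})|_v\le\kappa'\max_s|z_{j,s}|_v\cdot\max_s|\rho_{j,s}-1|_v .
\]
For large $j$ and $e=e(j)$, the right-hand side is at most
$\varepsilon|P(E_{j,e})|_v$ by~\eqref{eq:nocancel}. The algorithm thus gives the same
answer on $E_{j,e}$ and $E'_{j,e}$. Since $\cC$ is closed under homomorphic
equivalence, \eqref{eq:merge} follows.
\end{proof}

We record two consequences. The first concerns CSPs with infinite templates.

\begin{corollary}\label{cor:infinite}
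Let $\cC$ be the class of instances that map to a fixed, possibly infinite,
structure. Then $\cC$ has a local right query algorithm over $\N$ if and only if
$\cC=\csp(F)$ for some finite $F$.
\end{corollary}
\begin{proof}
Suppose that $\cC$ has a local algorithm. By Theorem~\ref{thm:main}, it has an
algorithm over $\B$. For $A\in\cC$, let $A^*$ be the direct product of those targets
of this algorithm to which $A$ maps. Then $A\to A^*$, and the two instances map to
the same targets, so $A^*\in\cC$. The direct sum $F$ of the finitely many possible
instances $A^*$ belongs to $\cC$, and $\cC=\csp(F)$. The converse is clear.
\end{proof}

In particular, no local algorithm over $\N$ decides acyclicity, although the single
test ``is the count equal to $1$?'' does so over $\Z$.

By~\cite[Theorem~6.4]{CDKW}, a class has both a left query algorithm over $\N$ and a
right query algorithm over $\B$ exactly when it is definable by a Boolean combination
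of Berge-acyclic conjunctive queries. Theorem~\ref{thm:main} allows counting on both
sides.

\begin{corollary}
A class closed under homomorphic equivalence has both a left query algorithm over
$\N$ and a local right query algorithm over $\N$ if and only if it is definable by a
Boolean combination of Berge-acyclic conjunctive queries.
\end{corollary}

\section{Summary and Discussion of Related Topics}

For classes closed under homomorphic equivalence, the value of counting on the right
depends on the semiring. Counting is useless over locally finite rings and over the
tropical semiring. It helps over all other commutative rings, over $\N[x]$, and over
$\R_{\ge0}$. Over $\N$, it is useless to every local algorithm. The Boolean targets
produced by our proof depend only on $\cF$, $\cP$, and $S$, and not on the precision
$\varepsilon$ or the set $X$.

\head{Non-local algorithms}
Theorem~\ref{thm:main} says nothing about an algorithm that, for example, factors
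the counts.

\begin{question}\label{q:open}
Does Theorem~\ref{thm:main} remain true when the word ``local'' is deleted?
\end{question}

A positive answer would follow if the limits in Lemma~\ref{lem:merge} could be
replaced by equalities. Proposition~\ref{prop:acyclic} shows that non-negativity of
the weights is not enough to obtain this, so a proof must also use their arithmetic.
A concrete test case is the class of digraphs that map to some directed path. By
Corollary~\ref{cor:infinite} it has no local algorithm, and we do not know whether it
has a non-local one.

\head{Other semirings}
We placed weights on the elements of the targets, which leaves the models over $\N$
and $\B$ exactly as they are in~\cite{CDKW}. It would be interesting to extend
Theorem~\ref{thm:rings} to all commutative semirings, and to targets whose facts also
carry weights.

\end{document}
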